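# On the minimal model program over valuation rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish the log minimal model program for locally stable families over any valuation ring containing an algebraically closed field of characteristic zero. The ring may be non-discrete and of any rank. Negative faces can be contracted, flips exist, and some sequence of flips reaches a good minimal model or a Fano fibration. We also prove that termination of flips in dimension at most $d$ implies termination of every program in relative dimension $d$. In particular, every program terminates in relative dimension at most four.

## 1. Introduction

We fix an algebraically closed field $k$ of characteristic zero and a valuation ring $R\supseteq k$ with fraction field $K$. Nothing is assumed about the value group. For example, $R$ may be the valuation ring of the Novikov field or of a field of iterated Laurent series over $\mathbb C$. All boundaries have rational coefficients. Our terminology is set up in Section 2; for singularities of pairs we use [KM] and [Ko].

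Families over such rings arise in non-archimedean geometry, and whenever the boundary of a moduli space is approached along something other than an algebraic curve. The basic question about their birational geometry is the following.

**Problem 1.1.** *Can the log minimal model program (LMMP) be run on a projective family over $R$, and does it stop?*

For families over a curve the theory is well developed. Flips exist by Birkar–Cascini–Hacon–McKernan [BCHM], and in the lc case by Birkar [B2] and Hacon–Xu [HX]. Termination reduces to the dimension of the fibres by Shokurov's special termination [Sh2][F1]. Kollár–Nicaise–Xu [KNX] constructed minimal models over formal discs, and Lyu–Murayama [LM] extended the LMMP with scaling to excellent schemes of characteristic zero. All these bases are Noetherian.

Over an arbitrary valuation ring, Adiprasito–Liu–Pak–Temkin [ALPT] constructed polystable models. The results of Karu [Ka] and Kollár [Ko, §4.7] on families over smooth bases give canonical models when the generic fibre is of general type. We do not know of an earlier treatment of the program itself.

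Finitely many steps of a program over $R$ can be defined over a smooth variety. However, this variety may have to be blown up again at each further step, so an infinite sequence need not descend to a Noetherian base. Special termination does not apply directly either, because the closed fibre is in general not a divisor. We deal with this by working only on the components of the closed fibre.

**Theorem 1.2.** *Assume termination of flips in dimension at most $d$. Then every LMMP for a locally stable family of relative dimension $d$ over $R$ is finite.*

The contractions in the program need not be extremal, and no $\mathbb Q$-factoriality is assumed. A hypothesis on termination cannot be avoided, since $R$ may be a field.

The steps themselves exist in every dimension.

**Theorem 1.3.** *Let $(X/R,B)$ be a locally stable family.*

*(1) For every ample $\mathbb Q$-line bundle $A$ on $X$ there are curves $C_1,\dots,C_r$ in the closed fibre such that*
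$$\overline{NE}(X/R)=\overline{NE}(X/R)_{K_X+B+A\ge 0}+\sum_j \mathbb R_{\ge0}[C_j].$$
*For every nonzero $(K_X+B)$-negative extremal face, there is a negative contraction which contracts exactly those curves of the closed fibre whose classes lie in the face.*

*(2) Every birational negative contraction has a flip.*

*(3) There is a finite LMMP ending with a family on which the log canonical class is semi-ample, or with a family which has a Fano fibration.*

Termination of flips is known in dimension three by Kawamata [Kaw] and Shokurov [Sh1], and in dimension four by [O1]. This gives a complete answer to Problem 1.1 for locally stable families in these dimensions.

**Corollary 1.4.** *In relative dimension at most four, every LMMP for a locally stable family over $R$ terminates, whatever choices are made.*

Local stability can always be achieved birationally after a finite extension.

**Corollary 1.5.** *Let $(V,B_V)$ be a geometrically integral projective lc pair over $K$. After replacing $K$ by a finite extension and $R$ by a valuation ring above it, there is a locally stable family $(X/R,B)$ with $X_K$ birational to $V$ and with the following property.*

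*If $K_V+B_V$ is pseudo-effective, then $K_X+B$ is semi-ample, and on a common resolution the pullback of $K_V+B_V$ is the pullback of $K_{X_K}+B$ plus an effective divisor exceptional over $X_K$. Otherwise $X$ has a Fano fibration.*

Theorem 1.3 and Corollary 1.5 are deduced by descent from known theorems on varieties. The recent existence theorem for good minimal models is used only in Theorem 1.3 (3) and Corollary 1.5. Theorem 1.2 rests on Proposition 3.4, a form of special termination with no ambient variety. Its induction on lc centres and its count of divisors follow Shokurov [Sh2]; see also [F1], [B1, §3] and [LMT].

We prove no new case of termination for varieties over a field. In relative dimension five or more, termination of arbitrary programs therefore remains conditional on the corresponding statement over a field.

## 2. Basics

Let $\kappa$ be an algebraic closure of the residue field of $R$. For an $R$-scheme $X$, we write $X_K$ for the generic fibre and $X_0=X\times_R\kappa$ for the closed fibre. Projective $R$-schemes are always taken to be flat and finitely presented. The log discrepancy of a prime divisor $F$ over a pair $(Y,B)$ is $a(F,Y,B)$.

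*Termination of flips in dimension $d$* means the following: over any algebraically closed field of characteristic zero, there is no infinite sequence of log flips starting with a projective $\mathbb Q$-factorial dlt pair of dimension $d$.

The next definition is the one of [Ko, Chapter 4], written out for our base.

**Definition 2.1.** A *family* $(X/R,B)$ consists of a projective $R$-scheme $X$, with $X_K$ normal and geometrically integral, and a boundary $B$ on $X_K$. It is *locally stable* if there are an integer $m>0$ and a quasi-compact open subset $U\subseteq X$ such that:

(1) $X_0$ is reduced and $S_2$, the fibres of $U$ are Gorenstein, and $X\setminus U$ has codimension at least two in every fibre;

(2) $mB$ is integral, its closure in $U$ is a relative Cartier divisor lying in the smooth locus of $U/R$, and $\omega_{U/R}^{\otimes m}(mB)$ extends to a line bundle on $X$;

(3) $(X_0,B_0)$ is slc, where $mB_0$ is the closure of the restriction of this relative Cartier divisor to $U_0$.

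We denote the line bundle in (2) by $m(K_X+B)$.

Let $N^1(X/R)\subseteq N^1(X_0)_{\mathbb R}$ be the subspace spanned by line bundles on $X$. In its dual, $\overline{NE}(X/R)$ is the closed cone generated by the curves of $X_0$.

**Definition 2.2.** A *contraction* is a morphism $f\colon X\to Z$ of projective $R$-schemes with $f_*\mathcal O_X=\mathcal O_Z$. It is *negative* if it is not an isomorphism and $-(K_X+B)$ is $f$-ample. A negative contraction is *birational* if $f_K$ is birational, and is a *Fano fibration* otherwise.

A *flip* of a birational negative contraction is a locally stable family $(X^+/R,B^+)$ with a morphism $f^+\colon X^+\to Z$ such that:

(a) $K_{X^+}+B^+$ is $f^+$-ample;

(b) $f^+_K$ is small and birational, and $B^+$ is the birational transform of $B$;

(c) $f^+$ is an isomorphism over a neighbourhood of the image of each generic point of $X_0^+$.

We allow $f^+$ to be an isomorphism, so divisorial contractions are included. An *LMMP* is a sequence of flips $X_1\to Z_1\leftarrow X_2\to Z_2\leftarrow\cdots$.

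The closed fibres of an LMMP will give the following structure.

**Definition 2.3.** A *chain* is a diagram
$$P_1\to Q_1\leftarrow P_2\to Q_2\leftarrow\cdots$$
of projective $\kappa$-schemes, with $\mathbb Q$-line bundles $L_i$ on $P_i$ such that $-L_i$ and $L_{i+1}$ are ample over $Q_i$.

A *lifting of dimension $d$* of the chain consists of projective lc pairs $(Y_i,B_i)$ of dimension $d$, morphisms $g_i\colon Y_i\to P_i$, and birational maps $Y_i\dashrightarrow Y_{i+1}$ over $Q_i$, such that:

(1) $K_{Y_i}+B_i\sim_{\mathbb Q}g_i^*L_i$;

(2) $a(F,Y_i,B_i)\le a(F,Y_{i+1},B_{i+1})$ for every prime divisor $F$ over $Y_i$;

(3) the coefficients of all the $B_i$ belong to one DCC set.

The morphisms $g_i$ need be neither surjective nor generically finite.

**Remark 2.4.** We use the following results on varieties in characteristic zero.

(i) Let $\pi\colon(\mathcal X,\mathcal B)\to S$ be a projective contraction from a normal variety to a smooth one. It is *locally stable* if it is flat, $K_{\mathcal X/S}+\mathcal B$ is $\mathbb Q$-Cartier, and the fibres are slc. This holds if and only if $(\mathcal X,\mathcal B+\pi^*D)$ is lc for every snc divisor $D$, locally on $S$. Local stability is preserved by base change. If the first two conditions hold and one fibre is slc, then $\pi$ is locally stable near that fibre. See [Ko, §4.7], in particular 4.54 and 4.55.

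(ii) The cone theorem and the base point free theorem hold for projective slc pairs. If $(Y,\Delta)$ is slc, $\varphi\colon Y\to T$ is projective, $L$ is a line bundle and $L-(K_Y+\Delta)$ is $\varphi$-ample, then $R^i\varphi_*L=0$ for $i>0$ [F2].

(iii) Let $(Y,\Delta)$ be lc and let $\varphi\colon Y\to T$ be a birational contraction with $-(K_Y+\Delta)$ ample over $T$. Then there is a small projective birational morphism $Y^+\to T$ such that $K_{Y^+}+\Delta^+$ is ample over $T$ [B2, Theorem 1.1][HX]. For any such $Y^+$, log discrepancies do not decrease from $Y$ to $Y^+$. They strictly increase for divisors whose centres lie in the exceptional locus of $Y^+\to T$ [KM, Lemma 3.38].

(iv) An lc pair $(Y,\Delta)$ has a $\mathbb Q$-factorial dlt modification on which a prescribed lc place $F$ is a divisor. This is [B1, Lemma 3.3], which is unconditional by [BCHM]. If the coefficients of $\Delta$ lie in a DCC set, then those of the different on $F$ lie in a DCC set depending only on the first one; see [F1].

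(v) Let $(Y,\Delta)$ be lc and projective over a quasi-projective variety $S$. Then some finite sequence of steps over $S$ as in (iii) ends with a pair whose log canonical class is semi-ample over $S$, or with a Mori fibre space over $S$. This combines [HH, Theorem 1.7] with the existence of good minimal models [O2][LA].

(vi) Let $\mathcal V\to S_0$ be a projective surjective morphism of varieties with geometrically integral generic fibre, and let $\mathcal Y\subsetneq\mathcal V$ be closed. After a projective alteration of the base and a projective modification of the main component, the morphism becomes semistable. That is, the base is smooth and the morphism is étale locally given by $t_i=\prod_{j\in J_i}x_j$ for disjoint sets $J_i$. Moreover, the horizontal part of the preimage of $\mathcal Y$ lies in the union of the remaining coordinate hyperplanes. This is proved in [ALT], completing [AK].

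## 3. Proofs

We first compare families over $R$ with families over smooth varieties.

**Lemma 3.1.** *Every locally stable family over $R$ is the pullback of a locally stable morphism $(\mathcal X,\mathcal B)\to S$ along a dominant morphism $\operatorname{Spec}R\to S$, with $S$ a smooth affine $k$-variety. Conversely, every such pullback is a locally stable family.*

*Finitely many families, projective $R$-schemes, morphisms, line bundles and quasi-compact open subsets can be descended to the same $S$. This can be done preserving relative ampleness and the property of being an isomorphism over a given open subset.*

*Proof.* The ring $R$ is the filtered union of its finitely generated $k$-subalgebras. By [EGA, §§8, 9, 11], the given data and the data of Definition 2.1 descend, with the stated properties, to such a subalgebra $A$. By the valuative criterion, $\operatorname{Spec}R$ lifts to a resolution of $\operatorname{Spec}A$. Let $s$ be the image of the closed point, and let $S$ be an affine neighbourhood of $s$ in the resolution.

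We obtain a flat projective morphism $\mathcal X\to S$ and an open subset $\mathcal U\subseteq\mathcal X$. The fibre over $s$ becomes $X_0$ after a field extension. After shrinking $S$, all fibres are reduced and $S_2$, and $\mathcal X\setminus\mathcal U$ has codimension at least two in each of them. The generic fibre is normal, so $\mathcal X$ is $S_2$ and regular in codimension one, hence normal.

Let $m\mathcal B$ be the closure of the descended relative Cartier divisor. The descended line bundle agrees with $\mathcal O(m(K_{\mathcal X/S}+\mathcal B))$ on $\mathcal U$, hence everywhere. The fibre over $s$ is slc, so Remark 2.4 (i) gives local stability after shrinking $S$ again.

For the converse, take $U$ to be the pullback of the open set of points at which the morphism is either smooth, or Gorenstein and outside $\operatorname{Supp}\mathcal B$. Its complement has codimension at least two in each fibre because the fibres are slc. $\square$

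From now on $s\in S$ denotes the image of the closed point of $\operatorname{Spec}R$, and we shrink $S$ around $s$ freely.

**Lemma 3.2.** *Let $\pi\colon(\mathcal X,\mathcal B)\to S$ be as in Lemma 3.1. Let $\varphi\colon\mathcal X\to\mathcal Z$ be a contraction over $S$ such that $-(K_{\mathcal X}+\mathcal B)$ is $\varphi$-ample.*

*(1) The pullback $f\colon X\to Z$ of $\varphi$ is a contraction.*

*(2) Suppose that $\varphi$ is birational, and let $\varphi^+\colon\mathcal X^+\to\mathcal Z$ be as in Remark 2.4 (iii). Then $(\mathcal X^+,\mathcal B^+)\to S$ is locally stable. Its pullback is a flip of $f$, unless $f$ is an isomorphism, in which case it is $(X/R,B)$.*

*Proof.* (1) Let $M$ be ample on $\mathcal Z$. By Remark 2.4 (ii), $R^i\varphi_*\mathcal O_{\mathcal X}=0$ for $i>0$. So for $m\gg0$, neither $M^m$ nor $\varphi^*M^m$ has higher cohomology. Since $\mathcal X$ is flat over $S$, the module
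$$H^0(\mathcal Z,M^m)=H^0(\mathcal X,\varphi^*M^m)$$
is projective, and the right-hand side commutes with base change. Hence $\mathcal Z$ is flat over $S$, and the left-hand side commutes with base change too. Thus $H^0(Z,M^m)=H^0(X,f^*M^m)$ for all $m\gg0$, which gives $f_*\mathcal O_X=\mathcal O_Z$.

(2) Let $\pi^+\colon\mathcal X^+\to S$ be the structure morphism, and let $D$ be an snc divisor on an open subset of $S$. As $\pi^*D$ is pulled back from $\mathcal Z$, Remark 2.4 (iii) applies to the lc pair $(\mathcal X,\mathcal B+\pi^*D)$. Therefore $(\mathcal X^+,\mathcal B^++\pi^{+*}D)$ is lc, and $\pi^+$ is locally stable by Remark 2.4 (i).

Conditions (a) and (b) of Definition 2.2 are clear. For (c), we show that the exceptional locus of $\varphi^+$ contains no component of a fibre of $\pi^+$. By semicontinuity of fibre dimension it is enough to consider a closed point $t\in S$. Let $D$ be the sum of the coordinate hyperplanes of a system of local parameters at $t$.

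The morphism $\pi^+$ is smooth at the generic point of each component of its fibre over $t$. So each such component is an lc centre of $(\mathcal X^+,\mathcal B^++\pi^{+*}D)$. If one of them lay in the exceptional locus, an lc place over it would have negative log discrepancy with respect to $(\mathcal X,\mathcal B+\pi^*D)$. This is impossible.

Finally, if $f$ is an isomorphism, then $\varphi$ is finite on the fibre over $s$. Hence $\varphi$ and $\varphi^+$ are isomorphisms over a neighbourhood of $s$. $\square$

Let $(X/R,B)$ be locally stable and let $Y$ be the normalisation of a component of $X_0$. The pullback of $K_X+B$ to $Y$ is $K_Y+B_Y$, where $B_Y$ is the sum of the conductor and the pullback of $B_0$. The pair $(Y,B_Y)$ is lc. We call it a *component pair* of the family.

**Lemma 3.3.** *(1) If $mB$ is integral, then $mB_Y$ is integral for every component pair $(Y,B_Y)$.*

*(2) Let $X\to Z\leftarrow X^+$ be a flip. Every component pair $(Y^+,B_{Y^+})$ of $X^+$ is birational over $Z_0$ to a component pair $(Y,B_Y)$ of $X$, and*
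$$a(F,Y,B_Y)\le a(F,Y^+,B_{Y^+})$$
*for every prime divisor $F$ over $Y$. Distinct components of $X_0^+$ correspond to distinct components of $X_0$.*

*Proof.* (1) Descend the family by Lemma 3.1. At the generic points of $B_0$ the morphism $\mathcal X\to S$ is smooth, so $m\mathcal B$ is Cartier there. The conductor is reduced.

(2) Descend the whole diagram to $S$, together with a quasi-compact open subset of $Z$ as in Definition 2.2 (c). Extend the ground field to $\kappa$. Then $s$ determines a closed point $\bar s$, and the fibre of the diagram over $\bar s$ is $X_0\to Z_0\leftarrow X_0^+$. Taking the product with a line if necessary, we may assume $\dim S>0$.

Over a dense open subset of $S$, the fibres of the diagram consist of normal varieties, the left morphism is birational, and Definition 2.2 (b) holds. Choose a smooth curve $C\subseteq S$ through $\bar s$ such that $C\setminus\{\bar s\}$ lies in this open subset. Let
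$$\mathcal X_C\to\mathcal Z_C\leftarrow\mathcal X_C^+$$
be the restricted diagram, with the middle term normalised. The outer terms are locally stable over $C$ with normal generic fibres. Hence they are normal, and the pairs $(\mathcal X_C,\mathcal B_C+X_0)$ and $(\mathcal X^+_C,\mathcal B^+_C+X^+_0)$ are lc.

By conditions (b) and (c), the right morphism is small. So each component of $X_0^+$ is the birational transform of a unique component of $X_0$. The two boundaries have the same pushforward to $\mathcal Z_C$.

Let $p,q$ be the morphisms from a common log resolution. By [KM, Lemma 3.38],
$$E=p^*(K_{\mathcal X_C}+\mathcal B_C+X_0)-q^*(K_{\mathcal X_C^+}+\mathcal B^+_C+X^+_0)\ge0 .$$
Let $\tilde Y$ be the divisor on the resolution corresponding to $Y$ and $Y^+$. It has log discrepancy zero for both pairs, so it is not a component of $E$. By adjunction, the effective divisor $E|_{\tilde Y}$ is the difference of the pullbacks of $K_Y+B_Y$ and $K_{Y^+}+B_{Y^+}$. This is the required inequality. $\square$

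The curve $C$ in this proof depends on the flip. The next proposition lets us forget it.

**Proposition 3.4.** *Assume termination of flips in dimension at most $d$. Then in any lifting of dimension $d$ of a chain, $(Y_i,B_i)$ and $(Y_{i+1},B_{i+1})$ have the same log discrepancies for all $i\gg0$.*

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Write $a_i(F)=a(F,Y_i,B_i)$, and let $I$ be a DCC set containing $0$, $1$ and the coefficients of all the $B_i$. We may discard finitely many initial terms at any time.

*Step 1.* We locate the set where the log discrepancies change.

Let $Y_i\to V_i$ and $Y_i\to T_i$ be the contractions given by the Stein factorisations of $Y_i\to P_i$ and $Y_i\to Q_i$. The Stein factorisation of $Y_{i+1}\to Q_i$ is again $T_i$. So we have contractions of normal varieties
$$V_i\to T_i\leftarrow V_{i+1}.$$
Take a common resolution $p\colon W\to Y_i$, $q\colon W\to Y_{i+1}$, let $h\colon W\to T_i$ be the induced morphism, and put
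$$E_i=p^*(K_{Y_i}+B_i)-q^*(K_{Y_{i+1}}+B_{i+1}).$$
This divisor is effective by Definition 2.3 (2). Moreover, $-E_i$ is $\mathbb Q$-linearly equivalent to the sum of the pullbacks of $-L_i$ and $L_{i+1}$, so it is nef over $T_i$.

A fibre of $h$ which meets $\operatorname{Supp}E_i$ is contained in it. Otherwise, being connected, it would contain a curve on which $E_i$ has positive degree. Thus $\operatorname{Supp}E_i=h^{-1}(\Sigma_i)$ for a closed subset $\Sigma_i\subsetneq T_i$, and

$$a_i(F)<a_{i+1}(F)\quad\Longleftrightarrow\quad\text{the centre of }F\text{ on }T_i\text{ lies in }\Sigma_i.\tag{$*$}$$

A curve in a fibre of $h$ over $T_i\setminus\Sigma_i$ has $E_i$-degree zero. So it has degree zero for both $L_i$ and $L_{i+1}$, and it is contracted in both $V_i$ and $V_{i+1}$. It follows that $V_i\to T_i$ and $V_{i+1}\to T_i$ are isomorphisms over $T_i\setminus\Sigma_i$.

We have to prove that $\Sigma_i=\emptyset$ for $i\gg0$.

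*Step 2.* We show that the lc places stabilise.

Let $\mathcal N_i$ be the finite set of centres on $V_i$ of lc places of $(Y_i,B_i)$, and let $N_i\subseteq V_i$ be their union. By $(*)$, the lc places of $(Y_{i+1},B_{i+1})$ are exactly the lc places of $(Y_i,B_i)$ whose centres on $T_i$ do not lie in $\Sigma_i$. By Step 1, $\mathcal N_{i+1}$ is therefore in bijection with the set of members of $\mathcal N_i$ which do not map into $\Sigma_i$.

Since $\mathcal N_1$ is finite, we may assume that no member of $\mathcal N_i$ maps into $\Sigma_i$, for any $i$. Then all the pairs have the same lc places. Choose lc places $F_1,\dots,F_r$ whose centres on $V_1$ are the members of $\mathcal N_1$. For every $i$, their centres on $V_i$ are the members of $\mathcal N_i$.

*Step 3.* We show that $\Sigma_i$ is disjoint from the images of $N_i$ and $N_{i+1}$ for $i\gg0$.

Fix $F\in\{F_1,\dots,F_r\}$. For each $i$, choose a dlt modification of $(Y_i,B_i)$ on which $F$ is a divisor $G_i$, and let $(G_i,B_{G_i})$ be the pair given by adjunction. It is lc and maps to $P_i$, and $K_{G_i}+B_{G_i}$ is $\mathbb Q$-linearly equivalent to the pullback of $L_i$. By Remark 2.4 (iv), the coefficients of the $B_{G_i}$ lie in one DCC set.

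Take $W$ in Step 1 to be a log resolution of both modifications, and let $\tilde G\subset W$ be the divisor corresponding to $F$. The birational map $G_i\dashrightarrow G_{i+1}$ is induced by $\tilde G$, so it is a map over $Q_i$. Since $a_i(F)=a_{i+1}(F)$, the divisor $\tilde G$ is not a component of $E_i$. By adjunction, $E_i|_{\tilde G}$ is the difference of the pullbacks of $K_{G_i}+B_{G_i}$ and $K_{G_{i+1}}+B_{G_{i+1}}$, and it is effective.

Thus the pairs $(G_i,B_{G_i})$ form a lifting of dimension $d-1$ of the same chain. By induction, $E_i|_{\tilde G}=0$ for $i\gg0$. This means that $\tilde G$ is disjoint from $h^{-1}(\Sigma_i)$.

Applying this to $F_1,\dots,F_r$ proves the assertion, and we may assume that it holds for all $i$. In particular, $V_i\dashrightarrow V_{i+1}$ is an isomorphism near $N_i$ and maps $N_i$ onto $N_{i+1}$.

*Step 4.* We show that for $i\gg0$ no prime divisor on $Y_{i+1}$ maps into $\Sigma_i$.

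Let $\mathcal D$ be the set of prime divisors $F$ over $Y_1$ such that $a_1(F)<1$ and the centre of $F$ on $V_1$ is not contained in $N_1$. The pair $(Y_1,B_1)$ is klt over $V_1\setminus N_1$, so $\mathcal D$ is finite [KM, Proposition 2.36].

Suppose that a prime divisor $F$ on $Y_{i+1}$ maps into $\Sigma_i$. By $(*)$,
$$a_1(F)\le a_i(F)<a_{i+1}(F)\le1 .$$
If the centre of $F$ on $V_1$ were contained in $N_1$, then by Step 3 its centre on $V_i$ would be contained in $N_i$. But the image of $N_i$ does not meet $\Sigma_i$. Hence $F\in\mathcal D$.

The number $1-a_{i+1}(F)$ is the coefficient of $F$ in $B_{i+1}$, so it belongs to $I$. It is strictly smaller than $1-a_l(F)$ for all $l\le i$. By the DCC, each member of $\mathcal D$ can occur in this way for only finitely many $i$. We may therefore assume that none occurs.

*Step 5.* We realise the remaining sequence by an ordinary LMMP.

We construct projective $\mathbb Q$-factorial dlt pairs $(Y_i',B_i')$ with the same log discrepancies as $(Y_i,B_i)$, such that $Y_i'\dashrightarrow P_i$ is a morphism. Start with a dlt modification of $(Y_1,B_1)$.

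Suppose that $(Y_i',B_i')$ has been constructed. Then $Y_i'$ maps to $T_i$. Since $E_i\ge0$ and $K_{Y_{i+1}}+B_{i+1}$ is nef over $T_i$, the divisor $K_{Y_i'}+B_i'$ is pseudo-effective over $T_i$. Run an LMMP on it over $T_i$. By our hypothesis it ends with a log minimal model $(Y_{i+1}',B_{i+1}')$ over $T_i$.

Enlarge $W$ so that it also dominates $Y_i'$ and $Y_{i+1}'$. Let $D$, $D^+$ and $D'$ be the pullbacks to $W$ of the log canonical divisors of $(Y_i,B_i)$, $(Y_{i+1},B_{i+1})$ and $(Y_{i+1}',B_{i+1}')$ respectively. Then
$$D=D^++E_i=D'+E',$$
where $D^+$ and $D'$ are nef over $T_i$, and $E'\ge0$ is exceptional over $Y_{i+1}'$. By Step 4, $E_i$ is exceptional over $Y_{i+1}$.

Now $E_i-E'=D'-D^+$ is anti-nef over $Y_{i+1}'$ and has effective pushforward there. So $E_i\ge E'$ by the negativity lemma. The same argument over $Y_{i+1}$ gives $E'\ge E_i$. Hence $D'=D^+$, and $(Y_{i+1}',B_{i+1}')$ has the required log discrepancies.

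A curve contracted by $W\to Y_{i+1}'$ is contracted in $Q_i$ and has $D^+$-degree zero. Since $L_{i+1}$ is ample over $Q_i$, the curve is contracted in $P_{i+1}$. By the rigidity lemma, $Y_{i+1}'\dashrightarrow P_{i+1}$ is a morphism. This completes the construction.

Each $T_i$ is projective, so these programs join to form a single LMMP starting with $(Y_1',B_1')$. If $\Sigma_i\ne\emptyset$, then $E'=E_i\neq0$, and the $i$-th program has at least one step. By termination of flips in dimension $d$, this happens for only finitely many $i$. $\square$

*Proof (of Theorem 1.2).* Suppose that
$$X_1\xrightarrow{f_1}Z_1\leftarrow X_2\xrightarrow{f_2}Z_2\leftarrow\cdots$$
is an infinite LMMP, with boundaries $B_i$. The closed fibres $P_i=(X_i)_0$ and $Q_i=(Z_i)_0$, together with $L_i=(K_{X_i}+B_i)|_{P_i}$, form a chain.

By Lemma 3.3 (2), the number of components of $P_i$ does not increase, so we may assume that it is constant. The component pairs then form finitely many sequences, each connected by birational maps. If $mB_1$ is integral, then so is every $mB_i$. By Lemma 3.3, each of these sequences is a lifting of dimension $d$ of the chain.

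By Proposition 3.4, there is an index $i$ at which none of these liftings changes its log discrepancies. On a common resolution of corresponding components of $P_i$ and $P_{i+1}$, the pullbacks of $L_i$ and $L_{i+1}$ are then $\mathbb Q$-linearly equivalent. Hence $L_i$ is nef over $Q_i$. Since $-L_i$ is ample over $Q_i$, the morphism $P_i\to Q_i$ is finite.

The locus where $f_i$ is not quasi-finite is closed and does not meet the closed fibre. As $X_i$ is proper over the local ring $R$, this locus is empty. So $f_i$ is a finite contraction, hence an isomorphism. This contradicts the definition of a negative contraction. $\square$

*Proof (of Theorem 1.3).* (1) The projection from $N_1(X_0)_{\mathbb R}$ to the dual of $N^1(X/R)$ kills no nonzero element of $\overline{NE}(X_0)$, because $A$ comes from $X$. So it maps $\overline{NE}(X_0)$ onto $\overline{NE}(X/R)$. The stated decomposition is the image of the one given by the cone theorem for the slc pair $(X_0,B_0)$.

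Let $\Phi$ be a negative extremal face. The decomposition shows that the cone is locally rational polyhedral along $\Phi\setminus\{0\}$. Hence there is a line bundle $L$ on $X$ such that $L|_{X_0}$ is nef, $L$ vanishes on the cone exactly along $\Phi$, and $L-(K_X+B)$ is ample on $X_0$. By Remark 2.4 (ii), $L|_{X_0}$ is semi-ample and $H^1(X_0,L^m)=0$ for all $m\ge1$.

Descend the family and $L$ to $S$, and call the descended bundle $\mathcal L$. By cohomology and base change, $\mathcal L$ is semi-ample over a neighbourhood of $s$. Let $\varphi\colon\mathcal X\to\mathcal Z$ be the contraction it defines. After shrinking $S$, the class $\mathcal L-(K_{\mathcal X}+\mathcal B)$ is ample over $S$, so $-(K_{\mathcal X}+\mathcal B)$ is $\varphi$-ample. By Lemma 3.2 (1), the pullback of $\varphi$ is the required contraction.

(2) Descend the given contraction $f\colon X\to Z$ to $S$, and let $\varphi$ be the contraction in the Stein factorisation of the descended morphism. By Lemma 3.2 (1), the pullback of $\varphi$ is a contraction $X\to Z'$ with $Z'$ finite over $Z$. Since $f$ is itself a contraction, $Z'=Z$. Lemma 3.2 (2) now gives a flip of $f$.

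(3) Descend the family and apply Remark 2.4 (v) to $(\mathcal X,\mathcal B)$ over $S$. By Lemma 3.2, all the resulting pairs are locally stable over $S$, and each step pulls back to a flip or to an isomorphism. Semi-ampleness over $S$ pulls back to semi-ampleness over $R$. A Mori fibre space over $S$ pulls back to a Fano fibration, by Lemma 3.2 (1) and because $\operatorname{Spec}R\to S$ is dominant. $\square$

*Proof (of Corollary 1.4).* Termination of flips holds in dimension at most four by [Kaw], [Sh1] and [O1]. Apply Theorem 1.2. $\square$

*Proof (of Corollary 1.5).* Spread out $(V,B_V)$ to a projective morphism $\mathcal V\to S_0$, where $S_0$ is the spectrum of a finitely generated $k$-subalgebra of $R$. Apply Remark 2.4 (vi) to a closed subset whose generic fibre contains $\operatorname{Supp}B_V$ and the singular locus of $V$. We obtain an alteration $S\to S_0$ and a semistable morphism $\mathcal W\to S$.

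Replace $K$ by a compositum of $K$ and $k(S)$ over $k(S_0)$, and replace $R$ by a valuation ring above it. By properness we get a dominant morphism $\operatorname{Spec}R\to S$.

Let $\mathcal B$ be the closure of the positive part of the crepant pullback of $B_V$ to the generic fibre of $\mathcal W$. Its coefficients are at most one, and its support lies in the horizontal coordinate hyperplanes. Étale locally, a fibre of $(\mathcal W,\mathcal B)\to S$ is a product of normal crossing varieties and a log smooth lc pair, so it is slc.

By Lemma 3.1, the pullback $(W/R,B_W)$ is a locally stable family. By construction, $K_{W_K}+B_W$ is the pullback of $K_V+B_V$ plus an effective divisor exceptional over $V$. Let $(X/R,B)$ be the last family of the LMMP given by Theorem 1.3 (3). The steps preserve pseudo-effectivity and its failure on the generic fibre. So $K_X+B$ is semi-ample if $K_V+B_V$ is pseudo-effective, and $X$ has a Fano fibration otherwise.

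In the first case, let $D_V$, $D_W$ and $D_X$ be the pullbacks of the three log canonical divisors to a common resolution of $V$, $W_K$ and $X_K$. Then
$$D_W=D_V+G=D_X+G',$$
where $G\ge0$ is exceptional over $V$ and $G'\ge0$ is exceptional over $X_K$. The divisor $G'-G=D_V-D_X$ is anti-nef over $V$ and has effective pushforward to $V$, so it is effective by the negativity lemma. It is at most $G'$, so it is exceptional over $X_K$. $\square$
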